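\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Voronoi Diagrams for Multi-level Quantum States\\ by Monotone Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Tr{{\rm Tr}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle
\begin{abstract}
On pure quantum states, the Fubini-Study distance, the Bures distance and
the quantum divergence are known to give the same Voronoi diagram. This
paper determines how far the coincidence reaches. Fix one spectrum for the
sites and another for the points to be classified, neither maximally mixed.
We show that all distances which contract under quantum channels give the
Euclidean diagram, up to ties, if and only if each spectrum has two distinct
values and one of the four values is simple. In that case the geodesic
distance of every monotone metric gives exactly the Euclidean diagram. This
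includes the RLD and Bogoljubov metrics on pure states of any level. In the
whole state space of a system with $N\ge3$ levels, on the contrary, no two
monotone metrics give the same diagram, even for two pure sites. Finally,
for $N\ge3$ the common diagram of $n$ pure states can have
$\Omega(n^{\lfloor 4N/3\rfloor-1})$ faces, more than any diagram on a sphere
of the same dimension.
\end{abstract}

\section{Introduction}

Quantum information theory measures the difference between two states in
many ways, and estimation, hypothesis testing and channel coding each lead
to their own distances. What most of these have in common is monotonicity:
sending two states through a channel never moves them apart. A Voronoi
diagram records which of several given states is the nearest one. Comparing
diagrams therefore tells us when the choice of a distance affects proximity.

Kato, Oto, Imai and Imai \cite{kato1} began this comparison, motivated by
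the computation of the Holevo capacity. For pure 1-qubit states they proved
that the Fubini-Study distance, the Bures distance and the two limits of the
quantum divergence all give the ordinary diagram on the sphere. They posed
two problems: the case of higher levels, and the proximity relations of the
SLD, RLD, Bogoljubov and other monotone metrics.

The strongest later results that we know are in \cite{kato3,thesis}. There,
the coincidence of the Fubini-Study, Bures and divergence diagrams is
extended to pure states of any level, with the sites in the first argument
of the divergence. For one qubit and pure sites, the Bures, divergence and
Euclidean diagrams are also shown to agree in the whole Bloch ball. A
negative result for a Euclidean distance in higher levels \cite{kato2}
refers to coordinates which are not orthonormal, and does not concern the
Hilbert-Schmidt distance used below. These works treat pure sites and a few
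distances with explicit formulas.

For a general monotone metric \cite{petz}, no formula for the geodesic
distance is known. The SLD and Wigner-Yanase distances are explicit
\cite{uhlmann,gibilisco}, bounds are given in \cite{jencova,matsumoto}, and
Lesniewski \cite{lesniewski} has recently found the 1-qubit metrics of
constant curvature together with their distances. On pure states there is a
further difficulty, because the RLD and Bogoljubov metric tensors diverge
there \cite{petz-sudar}. Andersson \cite[Sec.~4.5.3]{andersson} records as
unknown whether every monotone geodesic distance extends to singular states.

In this paper, we first prove that this extension always exists, and that on
one qubit the distance is strictly increasing in the Bloch angle. Secondly,
we find all pairs of spectra on which the diagrams of monotone distances
coincide (Theorem~\ref{th:main}). Pure states are a special case
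(Theorem~\ref{th:pure}). Thirdly, we take pure sites in the whole state
space. For three or more levels, a continuous monotone distance gives the
Euclidean diagram there only if its value at a pure site is a function of
the fidelity (Theorem~\ref{th:fidelity}), and a single diagram determines a
monotone metric (Theorem~\ref{th:metric}). Finally, we bound the size of the
common diagram of pure states from below (Theorem~\ref{th:size}).

Thus the coincidence found in \cite{kato1} holds for all monotone metrics,
in all levels and for certain mixed spectra, and it holds for no other
spectra. Its identification with a diagram on a sphere is special to one
qubit.

\section{Preliminaries}

\subsection{Bures distance and quantum divergence}

Let $S_N$ be the set of $N\times N$ density matrices, $N\ge2$. A state is
faithful if it is positive definite, and pure if it is $\psi\psi^*$ for a
unit vector $\psi$. Inner products are antilinear in the first argument. The
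fidelity, the Bures distance and the Euclidean distance are
\[
F(\rho,\sigma)=\Tr\sqrt{\sqrt\sigma\rho\sqrt\sigma},\qquad
d_{\rm B}=\sqrt{1-F^2},\qquad
d_{\rm E}(\rho,\sigma)=\|\rho-\sigma\|_2=\sqrt{\Tr(\rho-\sigma)^2}.
\]
If $\sigma$ is pure, then $F^2=\Tr\rho\sigma$. The Fubini-Study distance of
two pure states is $\arccos F$. The quantum divergence is
$D(\rho\|\sigma)=\Tr\rho(\log\rho-\log\sigma)$, and its dual is
$D^*(\rho\|\sigma)=D(\sigma\|\rho)$.

For two 1-qubit states whose Bloch vectors have lengths $r,s$ and make an
angle $\alpha\in[0,\pi]$, the standard formulas are
\begin{align}
\Tr\rho\sigma&=\tfrac12(1+rs\cos\alpha),\qquad
F^2=\Tr\rho\sigma+\tfrac12\sqrt{(1-r^2)(1-s^2)},\label{eq:qubitF}\\
\|\rho-t\sigma\|_1&=\max\Bigl\{|1-t|,\ \sqrt{r^2+t^2s^2-2trs\cos\alpha}\Bigr\}.
\label{eq:qubit1}
\end{align}

\subsection{Monotone distances and monotone metrics}

A channel is a completely positive trace-preserving map. We call
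$\Delta:S_N\times S_N\to[0,\infty]$ a \emph{monotone distance} if
$\Delta(\Gamma\rho,\Gamma\sigma)\le\Delta(\rho,\sigma)$ for every channel
$\Gamma$ on $S_N$. Neither symmetry nor the triangle inequality is required.
Such a function is unitarily invariant. Examples are $d_{\rm B}$, $D$, $D^*$
and the trace distance.

We use the theorem of Alberti and Uhlmann \cite{alberti}: for 1-qubit
states, a channel with $\Gamma\rho=\rho'$ and $\Gamma\sigma=\sigma'$ exists
if and only if $\|\rho-t\sigma\|_1\ge\|\rho'-t\sigma'\|_1$ for all $t\ge0$.

Let $f>0$ be operator monotone on $(0,\infty)$, with $f(1)=1$ and
$f(t)=tf(1/t)$. Then $m(x,y)=yf(x/y)$ lies between $\min\{x,y\}$ and
$(x+y)/2$. For a positive definite $A$ with eigenvalues $a_i$, and a
Hermitian $X$ written in an eigenbasis of $A$, put
\begin{equation}\label{eq:metric}
g_A(X,X)=\frac14\sum_{i,j}\frac{|X_{ij}|^2}{m(a_i,a_j)}.
\end{equation}
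By Petz's theorem \cite{petz}, these are the normalized Riemannian metrics
on faithful states which contract under channels. They are called
\emph{monotone metrics}. We write $d_f$ for the geodesic distance on the
faithful states of any level.

The SLD metric, $f=(1+t)/2$, is the smallest one, and has $d_f=\arccos F$
\cite{uhlmann}. The Wigner-Yanase metric, $f=(1+\sqrt t)^2/4$, has
$d_f=\arccos\Tr\sqrt\rho\sqrt\sigma$ \cite{gibilisco}. The RLD and
Bogoljubov metrics are given by $f=2t/(1+t)$ and $f=(t-1)/\log t$.

\subsection{Voronoi diagrams on unitary orbits}

An \emph{orbit} is the set of all states with a given spectrum. We always
exclude the orbit $\{I/N\}$. Let $O,O'$ be orbits, possibly equal. For sites
$\sigma_1,\dots,\sigma_n\in O'$, the Voronoi regions in $O$ are
\[
V_\Delta(\sigma_i)=\bigcap_{j\ne i}
\{\rho\in O\mid\Delta(\rho,\sigma_i)\le\Delta(\rho,\sigma_j)\}.
\]
Regions in $S_N$ are defined in the same way. Since $\Tr\sigma_i^2$ does not
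depend on $i$, the Euclidean region $V_{\rm E}(\sigma_i)$ is given by
$\Tr\rho\sigma_i\ge\Tr\rho\sigma_j$ for all $j$.

If $O$ or $O'$ is not faithful, the divergence may be infinite, and we take
a limit as in \cite{kato1}. Put $\rho^\epsilon=(1-\epsilon)\rho+\epsilon I/N$
and form the regions in $O$ for the function
$D(\rho^\epsilon\|\sigma^\epsilon)$. Then $V_D(\sigma_i)$ is the set of limit
points of the $i$-th region as $\epsilon\to0$. The same convention applies
to $D^*$.

\section{Geodesic Distance of a Monotone Metric}

We first extend $d_f$ to singular states. Let $\rho\ne\sigma$ be faithful.
On the path $t\mapsto\rho^t$, the velocity $I/N-\rho$ commutes with $\rho^t$
and has norm at most $1$, and all eigenvalues of $\rho^t$ are at least
$t/N$. So the speed is at most $\frac12\sqrt{N/t}$, and
$d_f(\rho,\rho^\epsilon)\le\sqrt{N\epsilon}$. Likewise the segment from
$\rho^\epsilon$ to $\sigma^\epsilon$ has length at most
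$\frac12\sqrt{N/\epsilon}\,\|\rho-\sigma\|_2$. The choice
$\epsilon=\|\rho-\sigma\|_2/2$ gives
\begin{equation}\label{eq:holder}
\arccos F(\rho,\sigma)\le d_f(\rho,\sigma)\le3\sqrt{N\|\rho-\sigma\|_2},
\end{equation}
where the first inequality holds because the SLD metric is the smallest.

By the upper bound and the triangle inequality, $d_f$ is uniformly
continuous, so it extends continuously to $S_N\times S_N$. By the lower
bound, the extension separates points. For a channel $\Gamma$, the channel
$\rho\mapsto(\Gamma\rho)^\epsilon$ has faithful outputs and does not
increase $d_f$. Letting $\epsilon\to0$, we obtain our first lemma.

\begin{lemma}\label{lem:ext}
For every monotone metric, $d_f$ extends uniquely to a continuous function
on $S_N\times S_N$. The extension is a metric, is a monotone distance, and
satisfies \eqref{eq:holder}.
\end{lemma}

Next we consider block diagonal states. Unnormalized matrices are also used
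in \cite{jencova}, and a related warped product appears in
\cite{lesniewski}. The map $(\lambda_i)\mapsto(\sqrt{\lambda_i})$ identifies
the diagonal faithful states with the positive orthant of a unit sphere.
Hence $d_f(\rho,I/N)<\pi/2$, and $d_f<\pi$ on faithful states.

Write a positive definite matrix as $A=R^2\rho$ with $\Tr\rho=1$. Since
$g_{cA}=g_A/c$ and $g_\rho(\rho,X)=\frac14\Tr X$, formula \eqref{eq:metric}
becomes the cone metric $dR^2+R^2g_\rho$. By the law of cosines in a cone
\cite[Sec.~3.6]{burago}, its geodesic distance $\delta$ satisfies
\[
\delta(p\rho,q\sigma)^2=p+q-2\sqrt{pq}\,\cos d_f(\rho,\sigma).
\]
Deleting the off-diagonal blocks of a matrix is a channel, so it does not
lengthen any path in the cone. Also, the block diagonal matrices form the
Riemannian product of their blocks. Therefore $\delta^2$ is additive over
blocks. Together with continuity, this proves the formula in the next lemma.
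The formula puts orthogonal pure states at distance $\pi/2$. As a channel
can map them to any pair of states, the last assertion also follows.

\begin{lemma}\label{lem:sum}
Let $(p_i)$, $(q_i)$ be probability vectors, and let $\rho_i,\sigma_i$ be
states on the $i$-th block. Then
\[
\cos d_f\Bigl(\bigoplus_ip_i\rho_i,\bigoplus_iq_i\sigma_i\Bigr)
=\sum_i\sqrt{p_iq_i}\,\cos d_f(\rho_i,\sigma_i).
\]
Moreover, $d_f\le\pi/2$.
\end{lemma}

It remains to study one qubit. In polar coordinates on the Bloch ball,
\eqref{eq:metric} reads
\begin{equation}\label{eq:bloch}
g=\frac{dr^2}{4(1-r^2)}+w(r)^2d\Omega^2,\qquad
w(r)^2=\frac{r^2}{8\,m(\frac{1+r}2,\frac{1-r}2)}\ge\frac{r^2}4,
\end{equation}
where $d\Omega^2$ is the metric of the unit sphere. The distance to the
center $o$ is $\frac12\arcsin r$, attained along a radius. Fix the lengths
$r,s\in(0,1]$ of the Bloch vectors of $\rho,\sigma$, and let $\ell(\alpha)$
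be their distance when the angle is $\alpha$. We show that
$\ell(\beta)<\ell(\alpha)$ for $0\le\beta<\alpha<\pi$.

The radii from $\rho$ and $\sigma$ meet at $o$ in a corner, so their union
can be shortened near $o$. Hence
\[
4\gamma:=d_f(\rho,o)+d_f(o,\sigma)-\ell(\alpha)>0.
\]
For small $\epsilon$, take a piecewise smooth unit speed path from
$\rho^\epsilon$ to $\sigma^\epsilon$ of length
$L\le d_f(\rho^\epsilon,\sigma^\epsilon)+\epsilon\le\pi$. As $\epsilon\to0$,
$L$ tends to $\ell(\alpha)$. A path coming within $\gamma$ of $o$ has length
at least $\ell(\alpha)+2\gamma-o(1)$. So, for small $\epsilon$, the Bloch
radius along our path is at least $r_0=\sin2\gamma$.

Let $a(t)$ be the length traced on the unit sphere by the direction of the
Bloch vector up to time $t$. Then $a(L)\ge\alpha$. Put
$\kappa=\beta/a(L)\le\beta/\alpha$. Form a new path with the same radius at
each time, whose direction has moved by $\kappa a(t)$ along a fixed great
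circle. Its endpoints make the angle $\beta$. By \eqref{eq:bloch} and the
Cauchy-Schwarz inequality, its length is
\begin{align*}
\int_0^L\sqrt{1-(1-\kappa^2)w^2\dot a^2}\,dt
&\le L-\frac{(1-\kappa^2)r_0^2}8\int_0^L\dot a^2\,dt\\
&\le L-\frac{r_0^2(\alpha^2-\beta^2)}{8\pi}.
\end{align*}
The gain does not depend on $\epsilon$, so $\ell(\beta)<\ell(\alpha)$ in the
limit. The endpoint $\alpha=\pi$ is covered by continuity.

\begin{lemma}\label{lem:angle}
For every monotone metric and all Bloch radii $r,s\in(0,1]$, the distance
$d_f$ is strictly increasing in the angle $\alpha\in[0,\pi]$.
\end{lemma}

\section{Voronoi Diagram of States with Fixed Spectra}

Call a pair of orbits $(O,O')$ \emph{admissible} if each has exactly two
distinct eigenvalues, and at least one of these four eigenvalues is simple.
For one qubit every pair is admissible. For any $N$, pure states and
depolarized pure states form admissible pairs with each other, and with the
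normalized projections of any rank less than $N$.

\subsection{Admissible pairs}

Let $(O,O')$ be admissible, $\rho\in O$ and $\sigma\in O'$. Suppose that
$\rho$ has a simple eigenvalue, with eigenvector $\psi$; the other case is
symmetric. Choose a unit vector in each of the two eigenspaces of $\sigma$
so that the plane they span contains $\psi$. This plane is invariant under
both $\rho$ and $\sigma$, and $\rho$ is a scalar on its orthogonal
complement. Thus, up to a common unitary,
\begin{equation}\label{eq:normal}
\rho=p\hat\rho\oplus T,\qquad\sigma=q\hat\sigma\oplus T',
\end{equation}
where $\hat\rho,\hat\sigma$ are 1-qubit states and $T,T'$ are diagonal. The
numbers $p,q>0$, the matrices $T,T'$ and the Bloch radii $r,s>0$ depend only
on $O$ and $O'$. The only variable is the Bloch angle $\alpha$, and by
\eqref{eq:qubitF}, $\Tr\rho\sigma$ is strictly decreasing in $\alpha$.

By \eqref{eq:qubit1} and the Alberti-Uhlmann theorem, a 1-qubit channel maps
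the pair $(\hat\rho,\hat\sigma)$ at angle $\alpha$ to the pair at any smaller
angle. Delete the off-diagonal blocks, apply this channel to the first
block, and leave the second block alone. This is a channel on $S_N$ which
lowers $\alpha$ in \eqref{eq:normal}. Consequently every monotone distance
is a nonincreasing function of $\Tr\rho\sigma$ on $O\times O'$, and
$V_{\rm E}(\sigma_i)\subseteq V_\Delta(\sigma_i)$.

The regions are equal whenever this function is strictly decreasing. For a
monotone metric, Lemma~\ref{lem:sum} gives
\[
\cos d_f(\rho,\sigma)=\sqrt{pq}\,\cos d_f(\hat\rho,\hat\sigma)+\text{const},
\]
and strictness follows from Lemma~\ref{lem:angle}. This covers $d_{\rm B}$,
which is an increasing function of the SLD distance.

For faithful orbits, $\log\sigma$ is an increasing affine function of
$\sigma$, because $\sigma$ has two eigenvalues. So $D(\rho\|\sigma)$ is a
strictly decreasing affine function of $\Tr\rho\sigma$, and the same is true
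of $D^*$. For other orbits we apply this to $\rho^\epsilon,\sigma^\epsilon$.
Since $\Tr\rho^\epsilon\sigma^\epsilon=(1-\epsilon)^2\Tr\rho\sigma+\text{const}$,
the regions are the Euclidean ones for every $\epsilon\in(0,1)$, and hence
in the limit.

Strictness also holds for any monotone distance which is finite, real
analytic and nonconstant on $O\times O'$. Indeed, a nonconstant,
nondecreasing analytic function of $\alpha$ is strictly increasing.

\subsection{Other pairs}

Now suppose that $(O,O')$ is not admissible. We construct $\rho\in O$ and
two sites $\sigma_1,\sigma_2\in O'$ such that
\begin{equation}\label{eq:inv}
\Tr\rho\sigma_1>\Tr\rho\sigma_2,\qquad\rho\notin V_\Delta(\sigma_1),
\end{equation}
for suitable $\Delta$. There are two cases.

\medskip\noindent\emph{Case 1: one orbit has three or more distinct
eigenvalues.} Suppose first that it is $O'$. Choose eigenvalues
$\mu_1>\mu_2>\mu_3$ of $O'$, with $\mu_3$ the smallest of all. Choose
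eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$ of $O$, counted with
multiplicity, with $\lambda_1>\lambda_3$. Let $\rho,\sigma$ be diagonal with
these as their first three entries.

Write $h[x,y]=(h(x)-h(y))/(x-y)$. Let $u$ be strictly increasing and
concave, and let $h$ satisfy
\begin{equation}\label{eq:h}
0\le h[\mu_1,\mu_2]<h[\mu_1,\mu_3]<h[\mu_2,\mu_3].
\end{equation}
For $i<j$ with $\lambda_i>\lambda_j$, rotate $\sigma$ by an angle $\theta$
in the $(i,j)$ coordinate plane. This lowers $\Tr\rho\sigma$ by
$x=(\lambda_i-\lambda_j)(\mu_i-\mu_j)\sin^2\theta$, and it lowers
$\Tr u(\rho)h(\sigma)$ by $\kappa_{ij}x$, where
\[
\kappa_{ij}=u[\lambda_i,\lambda_j]\,h[\mu_i,\mu_j].
\]
If $\lambda_1>\lambda_2$, then
$0<u[\lambda_1,\lambda_2]\le u[\lambda_1,\lambda_3]$, so
$\kappa_{12}<\kappa_{13}$. If $\lambda_1=\lambda_2$, then
$\kappa_{13}<\kappa_{23}$. In either case two planes have ratios
$\kappa<\kappa'$.

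Choose small $0<x<y$ with $\kappa y<\kappa'x$. Obtain $\sigma_1$ by lowering
$\Tr\rho\sigma$ by $x$ in the plane of ratio $\kappa'$, and $\sigma_2$ by
lowering it by $y$ in the plane of ratio $\kappa$. Then
\[
\Tr\rho\sigma_1>\Tr\rho\sigma_2,\qquad
\Tr u(\rho)h(\sigma_1)<\Tr u(\rho)h(\sigma_2).
\]
With $u(t)=h(t)=\sqrt t$, this is \eqref{eq:inv} for the Wigner-Yanase
distance.

For the divergence take $u(t)=t$. If $O'$ is faithful, put $h=\log$ and
$c_\epsilon=1$. Otherwise $\mu_3=0$, and we put $h(0)=-1$, $h(t)=0$ for
$t>0$, and $c_\epsilon=\log(1/\epsilon)$. Both choices satisfy \eqref{eq:h}.
Uniformly in $\tau\in O$,
\[
\frac{D(\tau^\epsilon\|\sigma_1^\epsilon)-D(\tau^\epsilon\|\sigma_2^\epsilon)}{c_\epsilon}
\longrightarrow\Tr\tau\bigl(h(\sigma_2)-h(\sigma_1)\bigr).
\]
The limit is positive at $\tau=\rho$. When both orbits are faithful, it is
the difference of the divergences themselves. Hence \eqref{eq:inv} holds
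for $D$.

The two amounts of decrease above are symmetric in the two spectra. So if it
is $O$ that has three distinct eigenvalues, we apply $h$ to $\rho$ and $u$
to $\sigma$, still rotating only $\sigma$. This gives \eqref{eq:inv} for the
Wigner-Yanase distance and for $D^*$.

\medskip\noindent\emph{Case 2: each orbit has two distinct eigenvalues, and
none is simple.} The orbits then contain the states
\[
\rho=p\hat\rho\oplus p\hat\rho\oplus T,\qquad
\sigma=q\hat\sigma_1\oplus q\hat\sigma_2\oplus T',
\]
where $T,T'$ are fixed diagonal matrices, $\hat\rho$ has Bloch radius $r>0$,
and $\hat\sigma_1,\hat\sigma_2$ are arbitrary 1-qubit states of Bloch radius
$s>0$. Let $x_i\in[-1,1]$ be the cosine of the angle between $\hat\rho$ and
$\hat\sigma_i$. By \eqref{eq:qubitF}, $\Tr\rho\sigma$ is a strictly
increasing function of $x_1+x_2$, while
\[
F(\rho,\sigma)=\sqrt{pq}\,\bigl(\Phi(x_1)+\Phi(x_2)\bigr)+\text{const},\qquad
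\Phi(x)^2=\frac{1+rsx+\sqrt{(1-r^2)(1-s^2)}}2.
\]
As $\Phi$ is strictly concave, $\Phi(1)+\Phi(-1)<2\Phi(-\eta)$ for small
$\eta>0$. The sites with $(x_1,x_2)=(1,-1)$ and $(-\eta,-\eta)$ satisfy
\eqref{eq:inv} for the Bures and SLD distances.

\medskip
In both cases \eqref{eq:inv} holds for some $d_f$, and also for one of
$d_{\rm B},D,D^*$. Combining this with the previous subsection, we arrive at
the main result.

\begin{theorem}\label{th:main}
Let $O,O'$ be orbits in $S_N$ other than $\{I/N\}$, and consider diagrams in
$O$ with sites in $O'$. The following five conditions are equivalent:
\begin{enumerate}
\item each of $O,O'$ has exactly two distinct eigenvalues, and one of the
four eigenvalues is simple;
\item whenever $\rho,\rho'\in O$ and $\sigma,\sigma'\in O'$ satisfy
$\Tr\rho\sigma\le\Tr\rho'\sigma'$, some channel maps $\rho$ to $\rho'$ and
$\sigma$ to $\sigma'$;
\item for all finite sets of sites and all monotone distances $\Delta$, we
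have $V_{\rm E}(\sigma_i)\subseteq V_\Delta(\sigma_i)$ for every $i$;
\item for all finite sets of sites, the geodesic distance of every monotone
metric gives the Euclidean diagram;
\item for all finite sets of sites, the diagrams $V_{\rm E}$, $V_{\rm B}$,
$V_D$ and $V_{D^*}$ are identical.
\end{enumerate}
When they hold, equality holds in condition 3 for every $\Delta$ which is
finite, real analytic and nonconstant on $O\times O'$.
\end{theorem}

The inclusion in condition 3 says that a monotone distance can differ from
the Euclidean one only by creating ties. It cannot be replaced by equality
in general, as a constant $\Delta$ shows. For pure states, condition 2 is a
classical fact (see \cite{alberti,chefles}). Taking both orbits to be the
pure states gives the next theorem, whose first two items were essentially
known \cite{kato3,thesis}.

\begin{theorem}\label{th:pure}
For $n$ pure sites of any level, the following diagrams on the pure states
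are identical:
\begin{enumerate}
\item the diagrams by the Fubini-Study, Bures and Euclidean distances;
\item the limit diagrams $V_D$ and $V_{D^*}$;
\item the diagram by the geodesic distance of any monotone metric, in
particular of the RLD or the Bogoljubov metric;
\item the limit diagram by any monotone distance which is finite, real
analytic and nonconstant on the pairs $(\rho^\epsilon,\sigma^\epsilon)$ with
$\rho,\sigma$ pure, for each small $\epsilon>0$.
\end{enumerate}
\end{theorem}

\section{Voronoi Diagram of Pure Sites in the Whole Space}

For one qubit, Theorem~\ref{th:main} applies to every sphere around the
center of the Bloch ball, and at the center all pure sites tie. So, for pure
sites, all monotone metrics give the Euclidean diagram in the whole ball.
In this section $N\ge3$, and we show that the situation is reversed. Let
$e_1,e_2,e_3$ be orthonormal, and put $P_i=e_ie_i^*$.

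\subsection{Distances giving the Euclidean diagram}

Let $\Delta$ be a monotone distance such that $\Delta(\cdot,P)$ is finite
and continuous for pure $P$. Suppose that $V_{\rm E}\subseteq V_\Delta$ in
$S_N$ for any two pure sites. A Euclidean tie is then a tie for $\Delta$:
\begin{equation}\label{eq:tie}
\Tr\rho P=\Tr\rho P'\ \Longrightarrow\ \Delta(\rho,P)=\Delta(\rho,P').
\end{equation}
We show that $\Delta(\rho,P)$ depends only on $p=\Tr\rho P$. Fix $0<p<1$,
and for $p\le\lambda\le1$ define
\[
y_\lambda=\sqrt p\,e_1+\sqrt{\lambda-p}\,e_2,\qquad
\rho_\lambda=y_\lambda y_\lambda^*+(1-\lambda)P_3,\qquad
G(\lambda)=\Delta(\rho_\lambda,P_1).
\]

First, the continuous function $G$ is nondecreasing. For
$p\le\lambda'<\lambda$, put $c=\sqrt{(\lambda'-p)/(\lambda-p)}$. The channel
with Kraus operators $I-(1-c)P_2$ and $\sqrt{1-c^2}\,e_3e_2^*$ fixes $P_1$
and maps $\rho_\lambda$ to $\rho_{\lambda'}$.

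Secondly, any $\rho$ and $P=\psi\psi^*$ with $\Tr\rho P=p$ satisfy
\begin{equation}\label{eq:sandwich}
G(p)\le\Delta(\rho,P)\le G(\Lambda),\qquad\Lambda=\|\rho\psi\|^2/p\in[p,1].
\end{equation}
For the lower bound, measure $\{P,I-P\}$ and prepare $P_1$ or $P_3$
accordingly. This maps $(\rho,P)$ to $(\rho_p,P_1)$. For the upper bound,
put $z=\rho\psi/\sqrt p$. The Cauchy-Schwarz inequality gives $zz^*\le\rho$,
so $\rho=zz^*+(1-\Lambda)\tau$ for some state $\tau$. Since
$\|z\|^2=\Lambda$ and $\langle\psi,z\rangle=\sqrt p$, an isometry on the
span of $e_1,e_2$ sends $e_1$ to $\psi$ and $y_\Lambda$ to $z$. Consider the
channel which tests whether the input is in this plane, applies the isometry
if so, and prepares $\tau$ if not. It maps $(\rho_\Lambda,P_1)$ to
$(\rho,P)$, which proves \eqref{eq:sandwich}.

Thirdly, we use \eqref{eq:tie}. Let $\lambda_0=\max\{p,1-p\}$ and
$\lambda_0\le\lambda<1$. The nonzero eigenvalues of $\rho_\lambda$ are
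$\lambda$ and $1-\lambda$, and $p$ lies between them. So the range of
$\rho_\lambda$ contains a unit vector $\psi$ with
$\langle\psi,\rho_\lambda\psi\rangle=p$. On this range
$\rho_\lambda^2=\rho_\lambda-\lambda(1-\lambda)I$. Hence \eqref{eq:tie} and
\eqref{eq:sandwich} give
\begin{equation}\label{eq:descent}
G(\lambda)=\Delta(\rho_\lambda,\psi\psi^*)\le
G\Bigl(1-\frac{\lambda(1-\lambda)}p\Bigr).
\end{equation}
At $\lambda=\lambda_0$ the last argument is $p$, so $G$ is constant on
$[p,\lambda_0]$. For $\lambda_0<\lambda<1$ the last argument is less than
$\lambda$. If $G$ took a value larger than $G(p)$ on $[p,1)$, then
\eqref{eq:descent} would fail at the least point where this value is taken.
So $G$ is constant on $[p,1]$.

By \eqref{eq:sandwich}, $\Delta(\rho,P)$ is therefore a function of $p$ for
$0<p<1$. The case $p=1$ follows from unitary invariance, and $p=0$ from
continuity along $(1-t)\rho+tP$. The function is nonincreasing by condition
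2 of Theorem~\ref{th:main} for pure states. The converse is immediate from
the definition of the regions.

\begin{theorem}\label{th:fidelity}
Let $N\ge3$, and let $\Delta$ be a monotone distance with $\Delta(\cdot,P)$
finite and continuous for pure $P$. Then $V_{\rm E}\subseteq V_\Delta$ in
$S_N$ for all finite sets of pure sites if and only if there is a
nonincreasing function $\varphi$ with
\[
\Delta(\rho,P)=\varphi\bigl(F(\rho,P)^2\bigr)
\qquad\text{for all $\rho\in S_N$ and all pure $P$.}
\]
The diagrams are always identical if and only if, in addition, $\varphi$ is
strictly decreasing.
\end{theorem}

\subsection{Recovering a metric from its diagram}

For monotone metrics more is true. Take the two sites $P_1$ and $P_3$. Let
$\omega$ be a faithful 1-qubit state on the span of $e_1,e_2$, and put
$\rho=(1-t)\omega+tP_3$ with $0\le t<1$. By Lemma~\ref{lem:sum},
\[
\cos d_f(\rho,P_1)=\sqrt{1-t}\,\cos d_f(\omega,P_1),\qquad
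\cos d_f(\rho,P_3)=\sqrt t.
\]
So $\rho$ is in the region of $P_1$ exactly when
$t/(1-t)\le\cos^2d_f(\omega,P_1)$. Since $d_f\le\pi/2$, the diagram
determines the function $U(r,\alpha)=d_f(\omega,P_1)$ on the open Bloch
ball. Here $r$ is the Bloch radius of $\omega$, and $\alpha$ is its angle
from $P_1$.

The function $U$ is $1$-Lipschitz for $g$. Moreover, each sufficiently small
geodesic sphere of radius $\varrho$ around $\omega$ contains a point where
$U$ equals $U(\omega)-\varrho$. Indeed, every path from $\omega$ to
$P_1^\epsilon$ crosses this compact sphere, and we may let $\epsilon\to0$.
Hence the gradient of $U$ has norm $1$ wherever $U$ is differentiable. By
\eqref{eq:bloch}, this means
\begin{equation}\label{eq:eikonal}
4(1-r^2)(\partial_rU)^2+\frac{(\partial_\alpha U)^2}{w(r)^2}=1.
\end{equation}

By the theorems of Rademacher and Fubini, for almost every $r$ the function
$U$ is differentiable at $(r,\alpha)$ for almost every $\alpha$. By
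Lemma~\ref{lem:angle}, the locally Lipschitz function $U(r,\cdot)$ is not
constant, so $\partial_\alpha U\ne0$ at one of these points. Then
\eqref{eq:eikonal} determines $w(r)$. By continuity $w$ is determined on
$(0,1)$, and \eqref{eq:bloch} with $f(t)=tf(1/t)$ determines $f$. Finally,
the SLD distance to a pure site $P$ is $\arccos\sqrt{\Tr\rho P}$, which
gives the Euclidean diagram.

\begin{theorem}\label{th:metric}
For $N\ge3$, the Voronoi diagram in $S_N$ of two orthogonal pure sites
determines the monotone metric. In particular, the SLD metric is the only
one which gives the Euclidean diagram. For $N=2$, all monotone metrics give
the Euclidean diagram for any pure sites.
\end{theorem}

\section{Size of the Voronoi Diagram of Pure States}

We return to the common diagram of Theorem~\ref{th:pure}, which lies on a
manifold of real dimension $2N-2$. By a \emph{face} we mean a set of sites
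which is exactly the set of nearest sites of some point. For $n$ sites on
the sphere of dimension $2N-2$, each face is the vertex set of a face of
their convex hull in $\mathbb R^{2N-1}$. The upper bound theorem
\cite{mcmullen} allows only $O(n^{N-1})$ of these, for fixed $N$.

We show that pure states exceed this bound for every $N\ge3$. We build
several families of sites so that every choice of one site from each family
is a face. This pattern is familiar from lower bounds for diagrams of lines
\cite{glisse}. Here the sites are points, and the curvature of the bisectors
is what makes the pattern possible.

Put $l=\lfloor N/3\rfloor$ and $k=N-1-l$, so that $2\le2l\le k+1$. Take an
orthonormal basis $e_0,\dots,e_k,v_0,\dots,v_{l-1}$ of $\mathbb C^N$, and
put $u_{2j}=v_j$ and $u_{2j+1}={\rm i}v_j$. For an integer $M\ge1$, let
$\eta=1/(8M)$ and $A=1/(2\cos(\eta/2))$, and note that $2A^2<1$. For a small
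$\delta>0$, the sites are the pure states given by the following $2k+1$
families of unit vectors, where $1\le s\le M$:
\begin{align*}
a_{j,s}&=(e_j+\delta su_j)/\sqrt{1+\delta^2s^2}&&(0\le j<2l),\\
a_j&=e_j&&(2l\le j\le k),\\
b_{j,s}&=A(e_0+e^{3{\rm i}s\eta}e_j)+\sqrt{1-2A^2}\,v_0&&(1\le j\le k).
\end{align*}
There are at most $(2k+1)M$ sites. Choose one from each family, say
$a_{j,s_j}$, $a_j$ and $b_{j,t_j}$. There are $M^{2l+k}$ such choices.

Put $\theta_0=0$, and $\theta_j=(3t_j+1)\eta$ for $1\le j\le k$. All these
angles lie in $[0,\frac12]$. Hence the $2l$ real linear forms
$z\mapsto{\rm Re}(e^{-{\rm i}\theta_j}\langle u_j,z\rangle)$ on the complex
span of the $v_j$ are independent. Let $z$ be the vector in this span at
which the $j$-th form equals $s_j$ for each $j<2l$. We look for a point of
the form
\[
x=\sum_{j=0}^kx_je_j+\delta z,\qquad x_0=1,\qquad
x_j=r_je^{{\rm i}\phi_j}\quad(1\le j\le k).
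\]
The nearest sites of the pure state spanned by $x$ are those vectors $c$
which maximize $|\langle c,x\rangle|^2$.

Require the $2k+1$ chosen sites to have equal values of
$|\langle c,x\rangle|^2$. These are $2k$ equations in the $2k$ unknowns
$r_j,\phi_j$, and they depend smoothly on $\delta$. At $\delta=0$ they are
\[
r_j^2=1,\qquad A^2\bigl(1+r_j^2+2r_j\cos(\phi_j-3t_j\eta)\bigr)=1
\qquad(1\le j\le k),
\]
and they are solved by $r_j=1$, $\phi_j=\theta_j$. The Jacobian there splits
into triangular $2\times2$ blocks with diagonal entries $2$ and
$-2A^2\sin\eta$. By the implicit function theorem, the solution continues to
small $\delta>0$. The common value tends to $1$ as $\delta\to0$.

It remains to check that the other sites are strictly farther. For
$s\ne t_j$ we have $2\eta\le|\theta_j-3s\eta|\le\frac12$, so
\[
|\langle b_{j,s},x\rangle|\longrightarrow
\frac{\cos((\theta_j-3s\eta)/2)}{\cos(\eta/2)}<1.
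\]
For $j<2l$, expansion in $\delta$ gives
\begin{align*}
|\langle a_{j,s},x\rangle|^2
&=|x_j|^2\Bigl(1+\delta^2\bigl(2s\,{\rm Re}(\langle u_j,z\rangle/x_j)-s^2\bigr)+O(\delta^4)\Bigr)\\
&=|x_j|^2\Bigl(1+\delta^2\bigl(s_j^2-(s-s_j)^2\bigr)+o(\delta^2)\Bigr).
\end{align*}
For small $\delta$ this has its unique maximum at $s=s_j$. Thus the chosen
sites form a face. Since there are finitely many choices, one $\delta$ works
for all of them. We take $M=\lfloor n/(2k+1)\rfloor$ and note that
$2l+k=\lfloor4N/3\rfloor-1\ge N$.

\begin{theorem}\label{th:size}
For each fixed $N\ge3$, there are sets of at most $n$ pure sites for which
the common diagram of Theorem~\ref{th:pure} has
$\Omega(n^{\lfloor4N/3\rfloor-1})$ faces. For large $n$, these diagrams are
not combinatorially equivalent to any Voronoi diagram of points on the
sphere of dimension $2N-2$.
\end{theorem}

\section{Concluding Remarks}

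We have found all pairs of spectra on which the Voronoi diagrams by monotone
distances coincide, and have shown that on these spectra no monotone metric
gives a new diagram. For pure sites this answers the question of
\cite{kato1} about the SLD, RLD and Bogoljubov metrics. Their diagrams agree
on the pure states of every level and on the whole Bloch ball. They are
pairwise different on the whole state space of three or more levels.

Two questions remain. First, for a pair of orbits which is not admissible,
we have not determined which individual distances still agree with each
other. Secondly, we do not know whether Theorem~\ref{th:size} is tight. The
faces of the diagram are faces of the convex hull of the sites in dimension
$N^2-1$, so their number is $O(n^{\lfloor(N^2-1)/2\rfloor})$. For three
levels, the worst case thus lies between $\Omega(n^3)$ and $O(n^4)$.

\end{document}
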